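\documentclass[aps,prd,reprint,nofootinbib]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Li}{\mathrm{Li}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\Large Emergent potentials on compact Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the tree-level open-string superpotential on a compact Calabi-Yau manifold is recovered by integrating out the infinite tower of M2 branes ending on an M5 brane. Such a result was known for the resolved conifold, where there are two states and the tree-level terms come from the zero pole of a Schwinger integral. On a compact manifold, the exponential growth of the tower places a logarithmic branch point in front of the zero pole. We show that the sheets around this branch point converge, and that their limit has a finite zero pole with nothing subtracted. Assuming the standard structure of the conifold where the D6 brane is massless, this yields the whole tree-level superpotential up to integer fluxes, for any number of moduli. For closed strings it yields the triple intersection numbers, the second Chern class and the Euler number. For the real quintic no assumption is needed. We recover its classical domain wall tension, and prove that the tree-level terms are given by absolutely convergent sums over BPS states.
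\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

In \cite{HPopen}, Hattab and Palti wrote the Ooguri-Vafa formula \cite{OV} as a contour integral in Schwinger proper time. They found that, on the resolved conifold, the pole at the origin reproduces the tree-level open-string superpotential. The closed-string counterpart, based on the Gopakumar-Vafa formula \cite{GV}, is in \cite{HPparticle,HPclosed}, and a derivation with a real Schwinger parameter is in \cite{BCGP}. These results support the Emergence Proposal \cite{HRR,GPV,Palti}, according to which classical terms in the action come from integrating out towers of states. The brane on the resolved conifold carries only two BPS states, and the extension to compact manifolds was left open in \cite{HPopen}. In this paper we give that extension.

The difficulty is that the degeneracies on a compact manifold grow exponentially, so the zero pole is a badly divergent sum. For closed strings, Blumenhagen and Gligovic \cite{BG} proposed to regulate the sum exponentially, approach a singularity in moduli space, and minimally subtract the divergent terms. They obtained the triple intersection numbers of one-modulus examples and of two manifolds with two moduli. The method was developed further for the quintic in \cite{ABGL}, where it is noted that the choice of singular point with two moduli is unresolved. We know of no corresponding result for open strings.

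We use the same regulator, but continue it around the singularity. The sum over the tower has infinitely many sheets there. Our main result is that the $k$-th sheet converges as $|k|\to\infty$ to a polynomial in the regulator, whose zero pole gives the tree-level terms. The only input to the procedure is the BPS spectrum. That it gives the right answer follows from the local form of the periods at the conifold, which is our one assumption.

For the real locus in the quintic we derive that local form from the mirror theorem of \cite{PSW}, and so the result is unconditional. There we can also dispense with analytic continuation. The disk degeneracies $N_d=30,1530,\ldots$ obey the absolutely convergent sum rule
\be
\sum_{d\ \mathrm{odd}} N_d\int_{d\,t_c/2}^{\infty}\frac{x\,\mathrm{d}x}{\sinh x}=\pi^2\;,
\label{sumrule}
\ee
where $t_c=\limsup_{d}\frac{2}{d}\log|N_d|$. The right-hand side is minus the constant in the tree-level domain wall tension.

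\section{Open topological strings with infinite towers}
\label{sec:ops}

We follow the conventions of \cite{HPopen}. A brane wraps a Lagrangian cycle in a Calabi-Yau manifold, which we take to be compact and simply connected. We collect the closed and open moduli into $v=(t^i,u^\rho)\in\mathbb{C}^n$. An M2 brane of charge $q$ has central charge $z_q=q\cdot v$, integer degeneracy $N_q$, and possibly a discrete Wilson line $\epsilon_q=\pm1$. The superpotential, which is the leading term of the free energy in the topological string coupling, is
\be
R_0=P(v)+I(v)\;,\quad I(v)=\sum_q N_q\,\Li_2\!\left(\epsilon_q e^{-z_q}\right).
\label{R0}
\ee
The sum is taken to converge at large volume. The tree-level part is a polynomial $P=P_2+P_1+P_0$, with $P_j$ homogeneous of degree $j$. Changing the integer fluxes shifts it by
\be
2\pi i\,\nu_a v^a+4\pi^2\nu_0\;,\qquad \nu_a,\nu_0\in\mathbb{Z}\;,
\label{flux}
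\ee
without changing $I$. The spectrum can therefore determine $P$ at most modulo (\ref{flux}).

For closed strings, with genus zero invariants $n_\beta$, the prepotential is
\begin{align}
F_0&=-\tfrac16\kappa_{ijk}t^it^jt^k-\zeta(2)\,c_2\cdot t-\tfrac12\zeta(3)\chi+I^{cl}(t)\;,\nonumber\\
I^{cl}&=\sum_\beta n_\beta\,\Li_3\!\left(e^{-\beta\cdot t}\right).
\label{F0}
\end{align}
We omit terms quadratic in $t$, which depend on the symplectic basis.

In \cite{HPopen,HPclosed}, a state with $0\le\Im z<2\pi$ contributes
\be
\oint_C\frac{\mathrm{d}w}{w^{p}}\,\frac{e^{-zw}}{1-e^{-2\pi i w}}=\Li_p\!\left(e^{-z}\right),
\ee
where $C$ encloses the positive integers, $p=2$ for open strings, and $p=3$ for closed strings. Extending $C$ around $w=0$ adds the zero pole
\begin{align}
\Pi&=\sum_q N_q\left(\frac{z_q^2}{2}-i\pi z_q-\frac{\pi^2}{3}\right),\nonumber\\
\Pi^{cl}&=\sum_\beta n_\beta\left(-\frac{z_\beta^3}{6}+\frac{i\pi z_\beta^2}{2}+\frac{\pi^2z_\beta}{3}\right),
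\label{pole}
\end{align}
with $z_\beta=\beta\cdot t$, and with $z_q\to z_q+i\pi$ if $\epsilon_q=-1$. Half of the closed-string zero pole belongs to the tree-level action \cite{HPparticle}. We use the same factor for open strings.\footnote{In \cite{HPopen} the open-string zero pole is instead halved by dropping one of the two states, a step specific to the resolved conifold.}

Both sums in (\ref{pole}) diverge on a compact manifold, so we rewrite them. Rescale all central charges by $\sigma$, which is equivalent to rescaling the proper time in the exponent. At small $x$,
\begin{align}
\Li_2(e^{-x})&=\zeta(2)+x(\log x-1)-\tfrac14x^2+\ldots\;,\nonumber\\
\Li_2(-e^{-x})&=-\tfrac12\zeta(2)+x\log2-\tfrac14x^2+\ldots\;,\label{Li}\\
\Li_3(e^{-x})&=\zeta(3)-\zeta(2)x+\tfrac12x^2\left(\tfrac32-\log x\right)+\tfrac1{12}x^3+\ldots\nonumber
\end{align}
Let $[\sigma^j]$ denote the coefficient of $\sigma^j$ in the expansion at $\sigma=0$. Comparing (\ref{pole}) with (\ref{Li}), for any finite spectrum the part of $\Pi$ even in the moduli, and the part of $\Pi^{cl}$ odd in them, are
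\begin{align}
\tfrac12\Pi_{\rm even}(v)&=-\left([\sigma^0]+[\sigma^2]\right)I(\sigma v)\;,\label{openpole}\\
\tfrac12\Pi^{cl}_{\rm odd}(t)&=-\left([\sigma^1]+[\sigma^3]\right)I^{cl}(\sigma t)\;.\label{closedpole}
\end{align}
We take these identities as the definition of the zero pole of an infinite tower. The remaining problem is to reach $\sigma=0$. The sums converge at large $\sigma$, but exponential growth produces a Hagedorn singularity at finite $\sigma$, where the continuation branches.

\section{The D6 conifold and the ultraviolet completion}
\label{sec:uv}

The singularity we use is the conifold at which the D6 brane wrapping the whole manifold becomes massless. For the quintic, this is the one which controls the growth of the tower \cite{CDGP}. Let $X^0$ be the fundamental period of the mirror, and set $X^a=v^aX^0$. We assume that there is a path from large volume to a point $p$ of moduli space near which the following hold.
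\begin{itemize}
\item[(i)] $X^0=H+V\log V$, where $H$, $V$ and the $X^a$ are holomorphic, $V(p)=0$, $H(p)\neq0$ and $X^1(p)\ne0$. The ratios $V/X^1$ and $y^\alpha=X^\alpha/X^1$, for $\alpha\geq2$, are local coordinates.
\item[(ii)] For closed strings, $V$ is a constant multiple of the D6 period $X^0(2F_0-t^i\partial_iF_0)$, and the $X^0\partial_iF_0$ are holomorphic.
\item[(iii)] For open strings, $X^0(R_0-m)$ is holomorphic for some $m\in4\pi^2\mathbb{Z}$.
\end{itemize}
Apart from the non-degeneracy conditions in (i), this is the Picard-Lefschetz formula for a vanishing cycle mirror to the D6 brane \cite{Strominger,Aspinwall}. For open strings, $X^0R_0/4\pi^2$ and $X^0u^\rho/2\pi i$ are integrals over three-chains \cite{LMW,MW}. If the boundary of a chain avoids the node, its monodromy is an integer multiple of the vanishing cycle. This is cancelled by subtracting the same multiple of $X^0$, which accounts for $m$ and fixes the branch of $u^\rho$.

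These properties are expected in general, but they are not a theorem for every Calabi-Yau manifold. The monodromy in (ii) is established for the quintic \cite{CDGP} and the other hypergeometric families \cite{CYY}. We verify (i) and (iii) for the real quintic in section \ref{sec:quintic}.

Let $v_c(y)$ denote the value of $v$ on the conifold locus $V=0$. Along the ray $v=\sigma v_c(y)$ the branch point is at $\sigma=1$. Write $I^{(k)}$ for the continuation of $I$ which approaches this point, circles it $k$ times, and then proceeds to the desired value of $\sigma$. Our ultraviolet completion is
\be
I^{(\infty)}(\sigma v_c)=\lim_{|k|\to\infty}I^{(k)}(\sigma v_c)\;,
\label{completion}
\ee
and likewise for $I^{cl}$. It is inserted into (\ref{openpole}) and (\ref{closedpole}) after the limit is taken. We show in section \ref{sec:sheets} that the limit exists. Any positive average over sheets which is invariant under $k\to k+1$ must then give the same answer. In this sense (\ref{completion}) is forced on us if no sheet is to be preferred.

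\subsection{The limit of the sheets}
\label{sec:sheets}

Let $f$ be any function such that $X^0f$ is holomorphic at $p$. We show that its sheets converge to a linear function of $\sigma$ with no constant term.

By (i), with $\hat V=V/X^1$, we have $1/v^1=h(\hat V,y)+\hat V\log\hat V$, where $h$ is holomorphic and $h(0,y)\neq0$. So $v_c=(1,y)/h(0,y)$, and $y$ is constant along each ray. We fix $y$ and set $\delta=\hat V/h(0,y)$. Since $f=v^1\,(X^0f/X^1)$, we obtain
\begin{align}
x\equiv1-\frac1\sigma&=\delta\,\big(-\log\delta+\eta(\delta)\big)\;,\label{x}\\
f(\sigma v_c)&=\sigma\,g(\delta)\;,\label{fg}
\end{align}
with $\eta$ and $g$ holomorphic at $\delta=0$.

To invert (\ref{x}), we pass to the logarithms $\ell=-\log\delta$ and $\omega=-\log x$. Then
\be
\omega=\Lambda(\ell)\equiv\ell-\log\!\big(\ell+\eta(e^{-\ell})\big)\;.
\ee
For $L$ large enough, $|\Lambda'-1|<\frac12$ on the half-plane $\Re\ell>L$. The half-plane is convex, so $\Lambda$ is injective on it. We claim that its image contains
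\be
\mathcal{W}=\{\omega:\ \Re\omega+\log|\omega|>L+1\}\;.
\ee
On $\mathcal{W}$, $|\omega|$ is large and $|\arg\omega|<3\pi/4$. Put $\ell_0=\omega+\log\omega$. The disc $|\ell-\ell_0|\le1$ lies in the half-plane, and on it
\be
\Lambda(\ell)-\omega=(\ell-\ell_0)+O\!\left(\frac{\log|\omega|}{|\omega|}\right).
\ee
By Rouch\'e's theorem there is one zero in the disc, which proves the claim. The inverse is therefore holomorphic and single-valued on $\mathcal{W}$, and
\be
\delta=e^{-\ell}=\frac{x}{\omega}\left[1+O\!\left(\frac{\log|\omega|}{|\omega|}\right)\right].
\label{delta}
\ee
The region $\mathcal{W}$ is connected, because it is preserved by translations to the right and contains a right half-plane. So (\ref{delta}) describes the analytic continuation from $\sigma$ slightly above $1$.

Circling the branch point $k$ times, in a suitable orientation, sends $\omega\to\omega+2\pi ik$. Any compact set of values of $\omega$ is moved into $\mathcal{W}$ once $|k|$ is large. Hence (\ref{fg}) and (\ref{delta}) give
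\be
f^{(k)}(\sigma v_c)=\sigma g(0)+\frac{(\sigma-1)\,g'(0)}{2\pi ik}+O\!\left(\frac{\log|k|}{k^2}\right),
\label{limit}
\ee
locally uniformly for $\sigma\neq0,1$. This is the required result. On a distant sheet, a very small neighbourhood of the conifold covers the whole range of $\sigma$.

The same equations control the approach to $\sigma=1$ on the first sheet. From (\ref{x}), $\partial_\delta x=-\log\delta+O(1)$ and $\partial_\delta^2x=-1/\delta+O(1)$. Using $\partial_\sigma=\sigma^{-2}\partial_x$, we find, as $\delta\to0$ with bounded argument,
\begin{align}
(1-\sigma\partial_\sigma)f&=-\partial_xg\;\to\;0\;,\label{tangent}\\
\partial_\sigma^2f&=\sigma^{-3}\partial_x^2g=O\!\left(\frac1{|x|\log^2|x|}\right).\label{second}
\end{align}

\subsection{Closed-string kinetic terms}
\label{sec:closed}

By (ii), the result (\ref{limit}) applies to $\partial_iF_0=\sigma g_i(\delta)$. It also applies to $2F_0-t^i\partial_iF_0=\sigma g_0(\delta)$, and here $g_0(0)=0$ because this period vanishes on the conifold. Therefore
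\be
2F_0=\sigma g_0(\delta)+\sigma^2t_c^i\,g_i(\delta)\;\to\;\sigma^2t_c^i\,g_i(0)\;.
\ee
The polynomial in (\ref{F0}) is the same on every sheet. Subtracting it gives
\begin{align}
I^{cl\,(\infty)}(\sigma t_c)={}&\tfrac16\sigma^3\kappa_{ijk}t_c^it_c^jt_c^k+\tfrac12\sigma^2t_c^ig_i(0)\nonumber\\
&+\sigma\,\zeta(2)\,c_2\cdot t_c+\tfrac12\zeta(3)\chi\;.
\label{Iclinf}
\end{align}
The rays through the conifold locus fill an open set in $t$, so (\ref{closedpole}) becomes the polynomial identity
\be
\tfrac12\Pi^{cl}_{\rm odd}=-\tfrac16\kappa_{ijk}t^it^jt^k-\zeta(2)\,c_2\cdot t\;.
\ee
These are the tree-level terms of (\ref{F0}). Equivalently, matching (\ref{Iclinf}) to (\ref{Li}) assigns to the divergent moments of the tower the values
\begin{gather}
\sum_\beta n_\beta\,\beta_i\beta_j\beta_k=2\kappa_{ijk}\;,\qquad\sum_\beta n_\beta\,\beta_i=-c_{2,i}\;,\nonumber\\
\sum_\beta n_\beta=\frac\chi2\;.
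\label{moments}
\end{gather}
The first is the relation proposed in \cite{BG}. Here it holds for any number of moduli, without subtractions, and independently of the chosen generic point of the conifold locus. A relation between $\chi$ and sums of Gopakumar-Vafa invariants was anticipated in \cite{Alim}. All three relations are satisfied by the values usually assigned to the resolved conifold, $n_1=1$, $\kappa=\frac12$, $c_2=-1$ and $\chi=2$.

\subsection{Open-string potentials}
\label{sec:open}

By (iii), we can apply (\ref{limit}) to $f=R_0-m$. Since $I=f+m-P$,
\begin{align}
I^{(\infty)}(\sigma v_c)={}&-\sigma^2P_2(v_c)+\sigma\big(g(0)-P_1(v_c)\big)\nonumber\\
&-(P_0-m)\;.
\label{Iinf}
\end{align}
The left-hand side is built from the $N_q$ alone. Inserting it into (\ref{openpole}), and again using that the rays fill an open set, we arrive at
\be
\tfrac12\Pi_{\rm even}(v)=P_2(v)+P_0\quad\bmod 4\pi^2\;.
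\label{main}
\ee
The zero pole of the infinite tower is finite, and it gives the quadratic and constant terms of the tree-level superpotential.

The linear term is hidden in (\ref{Iinf}) by $g(0)$, but it is fixed by the images of the conifold under the axion shifts. Let $b$ run over a basis of $\mathbb{Z}^n$. The function $R_0(v+2\pi ib)$ is the superpotential of the brane after a large-volume monodromy, and we take this brane to satisfy (iii) as well. Its tower is $I(v+2\pi ib)$, which is known from the original spectrum. The constant term of its tree-level part is $P(2\pi ib)$, so (\ref{main}) determines this number modulo $4\pi^2$. Then
\be
2\pi i\,P_1(b)=P(2\pi ib)-P_2(2\pi ib)-P_0
\label{linear}
\ee
determines $P_1(b)$ modulo $2\pi i$. The remaining freedom is exactly (\ref{flux}). We conclude that the tower determines the entire tree-level superpotential up to integer fluxes.

\section{Integrating out domain walls on the real quintic}
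\label{sec:quintic}

We now turn to a compact example in which every step can be proved. The real locus of the Fermat quintic is an $\mathbb{RP}^3$, and a brane wrapping it has two vacua, labelled by a discrete Wilson line \cite{Walcher}. For a space-filling brane, the states to be integrated out are domain walls wrapping disks of odd degree $d$. We take $R_0$ to be the difference of the superpotentials in the two vacua, so that
\begin{align}
I(t)&=\sum_{d\ \rm odd}N_d\left[\Li_2(e^{-dt/2})-\Li_2(-e^{-dt/2})\right]\nonumber\\
&=2\sum_{d\ \rm odd}\tilde N_d\,e^{-dt/2}\;,
\end{align}
where $\tilde N_d$ are the disk Gromov-Witten invariants.

Our input is Theorem 1 of \cite{PSW}. Define
\be
c(s)=5^{-5s}\,\frac{\Gamma(1+5s)}{\Gamma(1+s)^5}\;,\qquad\varpi(s)=c(s)\,\xi^s\;,
\ee
where $\xi$ is the mirror modulus, with the conifold at $\xi=1$. With sums over integers $j\ge0$, the theorem states that
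\begin{gather}
X^0=\sum_j\varpi(j)\;,\qquad X^1=-\sum_j\varpi'(j)\;,\nonumber\\
t=\frac{X^1}{X^0}\;,\qquad X^0I=\pi^2\sum_j\varpi\!\left(j+\tfrac12\right).
\label{psw}
\end{gather}
To compare with the form given there, use $\Gamma(1+\frac{5d}2)/\Gamma(1+\frac d2)^5=4(5d)!!/\big(\pi^2(d!!)^5\big)$ for odd $d$. No tree-level information about the brane enters (\ref{psw}).

\subsection{The tree-level tension}

Let $B_1,\ldots,B_4\in(0,1)$ be independent random variables, with $B_j$ having the beta distribution with parameters $(\frac j5,1-\frac j5)$. Set $U=B_1B_2B_3B_4$. Gauss's multiplication formula gives
\be
c(s)=\prod_{j=1}^4\frac{\Gamma(\frac j5+s)}{\Gamma(\frac j5)\,\Gamma(1+s)}=\langle U^s\rangle\;.
\label{beta}
\ee
The sums in (\ref{psw}) become geometric series, and we find
\begin{gather}
X^0=\left\langle\frac1{1-U\xi}\right\rangle,\qquad X^1=\left\langle\frac{-\log(U\xi)}{1-U\xi}\right\rangle,\nonumber\\
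X^0\,(I-\pi^2)=-\pi^2\left\langle\frac1{1+\sqrt{U\xi}}\right\rangle.
\label{averages}
\end{gather}
The last two integrands are holomorphic in $\xi$ away from the negative real axis, and are locally bounded by a multiple of $1+|\log U|$. So $X^1$ and $X^0(I-\pi^2)$ are holomorphic at $\xi=1$. This recovers the conifold invariance of the tension found by Walcher \cite{Walcher}. We also see that $X^0(1)$ and $X^1(1)$ are positive. It is known that $X^0=H+V\log V$, where $V$ has a simple zero at $\xi=1$ \cite{CDGP}. Thus (i) holds, with $t_c=X^1(1)/X^0(1)$.

The conifold is reached along the real $t$ axis. Indeed, for $0<\xi<1$,
\be
\xi\,\partial_\xi t=-1-\mathrm{Cov}\!\left(\log U,\frac{U\xi}{1-U\xi}\right)\le-1\;.
\label{monotone}
\ee
The covariance is taken with the weight $1/(1-U\xi)$. It is non-negative because both of its arguments increase with $U$.

We can now apply (\ref{limit}) to $f=I-\pi^2$, which gives
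\be
I^{(\infty)}(t)=\pi^2+\gamma\,t
\ee
for a constant $\gamma$. By (\ref{main}), the tower produces $P_2=0$ and $P_0=-\pi^2$. Since $I(t+2\pi i)=-I(t)$, the shifted tower produces $P(2\pi i)=+\pi^2$. Both values are modulo $4\pi^2$, and (\ref{linear}) then gives $P=\pm i\pi t-\pi^2$ up to fluxes. In terms of $T=it/2\pi$,
\be
\frac{P}{4\pi^2}=\frac T2-\frac14\qquad\text{or}\qquad-\left(\frac T2+\frac14\right).
\ee
Up to orientation, these are precisely the two classical domain wall tensions of the real quintic, and they differ by one unit of flux. In \cite{Walcher} they were derived at large volume from flux quantization and the $B$-field monodromy, without counting disks.

\subsection{Convergent sum rules}

By (\ref{tangent}), $I^{(\infty)}$ is the tangent line to $I$ at $t_c$. So its constant term can be read off at the Hagedorn point itself:
\be
\lim_{t\to t_c}(1-t\partial_t)\,I=\pi^2\;.
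\ee
We prove in section \ref{sec:conv} that the series for $I$ and $\partial_tI$ converge absolutely at $t_c$. Hence
\be
2\sum_{d\ \rm odd}\tilde N_d\left(1+\frac{d\,t_c}2\right)e^{-d\,t_c/2}=\pi^2\;.
\ee
M\"obius inversion gives $N_d-\tilde N_d=O(e^{d\,t_c/6})$, so we may regroup the multiple covers. Using
\be
2\sum_{r\ \rm odd}\frac{(1+rz)\,e^{-rz}}{r^2}=\int_z^\infty\frac{x\,\mathrm{d}x}{\sinh x}
\ee
we obtain (\ref{sumrule}).

For the closed strings on the quintic, (ii) holds by \cite{CDGP} and the mirror theorem \cite{Givental,LLY}. At $t_c$ we have $2F_0-tF_0'=0$, and (\ref{tangent}) applied to $F_0'$ gives $F_0'-tF_0''=0$. Together these imply $2F_0-2tF_0'+t^2F_0''=0$. Inserting (\ref{F0}) into the last two equations yields
\begin{align}
\frac{\kappa\,t_c^3}{3}&=-\zeta(3)\chi+\sum_{d\ge1}n_d\int_{d\,t_c}^\infty\frac{x^2\,\mathrm{d}x}{e^x-1}\;,\label{kappa}\\
\zeta(2)\,c_2&=\frac{\kappa\,t_c^2}{2}-\sum_{d\ge1}d\,n_d\int_{d\,t_c}^\infty\frac{x\,\mathrm{d}x}{e^x-1}\;.\label{c2}
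\end{align}
These sums also converge absolutely. The term $-\zeta(3)\chi$ is the $d=0$ term of the first sum, with the D0 brane degeneracy $n_0=-\chi/2$. So $\kappa=5$ and $c_2=50$ are convergent functions of the D2-D0 spectrum.

\subsection{Proof of convergence}
\label{sec:conv}

We must show that the mirror map has no singularity closer than the conifold. This is commonly assumed, and is the quintic case of Conjecture 1.7 of Krattenthaler and Rivoal \cite{KR}. We have not found a proof in the literature, so we give one.\footnote{Positive integral representations are used to bound the radius of convergence of local mirror maps in \cite{MV}.} The main step is to show that
\be
\Re t(\xi\pm i0)<t_c\qquad\text{for }\xi>1\;.
\label{cut}
\ee

\emph{A bound on $t_c$.} From (\ref{averages}), $X^1(1)\ge\langle-\log U\rangle=5\log5>8$. Log-convexity of the gamma function gives $\Gamma(j+a)\Gamma(j+1-a)\le j\,\Gamma(j)^2$ for $0<a<1$. So (\ref{beta}) implies $c(j)\le\sqrt5/(4\pi^2j^2)$ for $j\geq1$, and $X^0(1)\le1+\sqrt5/24<1.1$. Therefore $t_c>7$.

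\emph{Averaging over $B_1B_4$.} Write $\xi=e^s$ and $G_a(\xi)={}_2F_1(a,1-a;1;\xi)$. Let $x^0$ and $x^1$ be the first two averages in (\ref{averages}), with $U$ replaced by $B_1B_4$. They solve the hypergeometric equation with $a=\frac15$, and
\be
x^0=G_a(\xi)\;,\qquad x^1=\frac{\pi}{\sin\pi a}\,G_a(1-\xi)\;.
\ee
The second is identified by its regularity at $\xi=1$ and its behaviour $-\log\xi$ at zero. It is positive for all real $s$. The Wronskian is $x^1\partial_sx^0-x^0\partial_sx^1=1/(1-e^s)$. So the ratio $\Re x^0/x^1$ increases from $0$ to $\infty$ on $s<0$, and decreases on $s>0$. Since $G_a(\xi)\sim\text{const}\cdot(-\xi)^{-a}$ at infinity, its limit as $s\to\infty$ is
\be
\frac{\sin\pi a\,\cos\pi a}{\pi}=\frac{\sin(2\pi/5)}{2\pi}>\frac17>\frac1{t_c}\;.
\ee
It follows that $K(s)=\Re x^0-x^1/t_c$ changes sign exactly once, from negative to positive, at some $s_*<0$.

\emph{Averaging over $B_2B_3$.} Convolving the two beta densities and using Euler's integral, the density of $-\log(B_2B_3)$ is
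\be
\phi(s)=\frac{\sin\pi b}{\pi}\,G_b(1-e^s)\;,\qquad s\geq0\;,\quad b=\tfrac25\;.
\ee
We claim that $\psi=\phi'/\phi$ is decreasing. With $\alpha=b(1-b)$, the hypergeometric equation reads
\be
\psi'=-\psi^2-\frac{\psi+\alpha}{1-e^{-s}}\;,
\ee
with $\psi(0)=-\alpha$ and $\psi'(0)=-\alpha^2/2$. At a first zero of $\psi'$ we would have $\psi<-\alpha$ and $\psi''\ge0$. But differentiating the equation there gives $\psi''=(\psi+\alpha)e^{-s}/(1-e^{-s})^2<0$. So $\psi'<0$ throughout.

The two averages combine into
\be
D(s)\equiv\Re X^0-\frac{X^1}{t_c}=\int_{-\infty}^s\phi(s-s')\,K(s')\,\mathrm{d}s'\;,
\ee
where the logarithmic singularity of $K$ at zero is integrable. By the definition of $t_c$, $D(0)=0$. We now use the classical variation-diminishing argument \cite{Karlin}. Fix $s>0$. Because $\psi$ decreases, $\rho(s')=\phi(s-s')/\phi(-s')$ increases on $s'<0$. Hence $\big(\rho(s')-\rho(s_*)\big)K(s')\ge0$ there. The range $0<s'<s$ contributes positively, and so
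\be
D(s)>\rho(s_*)\,D(0)=0\;.
\ee
As $X^1$ is positive on the cut, this says that $\Re(1/t)>1/t_c$. Then (\ref{cut}) follows from $\Re t\cdot\Re(1/t)\le1$.

\emph{Inverting the mirror map.} By (\ref{averages}), $\Im X^0$ has the sign of $\Im\xi$, and $X^0>0$ for real $\xi<1$. So $Q=e^{-t}$ is holomorphic on $\mathbb{C}\setminus[1,\infty)$, with a single simple zero at $\xi=0$. It extends continuously to both sides of the cut, and $|Q|\to e^{-\pi\cot(\pi/5)}$ at infinity \cite{KR}. Note that $\pi\cot(\pi/5)<t_c$. Together with (\ref{cut}), this shows that all boundary values lie outside the closed disc $|Q|\le Q_c=e^{-t_c}$, except for the value $Q_c$ at $\xi=1$.

By the argument principle, every other point of the closed disc has the same number of preimages as $Q=0$, namely one. So $\xi(Q)$ is holomorphic on the closed disc minus $Q_c$. Moreover $\xi\to1$ as $Q\to Q_c$. The only alternative is an interior point with $Q=Q_c$. Near such a point there would be preimages of real $Q$ just below $Q_c$, in addition to those near $\xi=1$ given by (\ref{monotone}).

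\emph{Absolute convergence.} By (\ref{psw}) and (\ref{beta}), $e^{t/2}I$ is holomorphic in $\xi$ on the cut plane. Thus $\partial_tI$ is a power series in $\mu=e^{-(t-t_c)/2}$ which is holomorphic on the closed unit disc, except at $\mu=\pm1$. Near these points, (\ref{second}) bounds its derivative by a multiple of $|\mu\mp1|^{-1}\log^{-2}|\mu\mp1|$. This bound is integrable on the circles $|\mu|=r$, uniformly as $r\to1$, so the derivative lies in the Hardy space $H^1$. Hardy's inequality implies that a power series with derivative in $H^1$ has absolutely summable coefficients \cite{Duren}. Therefore
\be
\sum_{d\ \rm odd}d\,|\tilde N_d|\,e^{-d\,t_c/2}<\infty\;.
\ee
The same argument applies with $F_0'$ in place of $I-\pi^2$, since its instanton part is also holomorphic in $\xi$ on the cut plane. This gives the convergence of (\ref{kappa}) and (\ref{c2}).

Finally, $t_c$ is a true singularity of $I$. The function $g$ in (\ref{fg}) is not constant, because $I$ is not linear in $t$. So $g(\delta)-g(0)$ behaves as a positive power of $x/\log x$, which is not holomorphic. This proves that $t_c=\limsup_d\frac2d\log|N_d|$, and completes the proof of (\ref{sumrule}).

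\section{Summary and discussion}
\label{sec:sum}

We extended the emergence of tree-level potentials from the two states of the resolved conifold to the exponentially growing towers of compact Calabi-Yau manifolds. The sum over the tower has a branch point at the D6 conifold, and its sheets converge to a polynomial. The zero pole of this limit, together with the axion shifts, gives the tree-level superpotential up to integer fluxes. The same limit gives $\kappa_{ijk}$, $c_2$ and $\chi$ for closed strings. In general these statements rest on the assumptions (i)--(iii). For the quintic and its real locus they are unconditional, and lead to the convergent sum rules (\ref{sumrule}), (\ref{kappa}) and (\ref{c2}).

It was argued in \cite{HPopen,HPfermi} that, on a general manifold, a phase transition separates the tower from its ultraviolet completion, and that the D6 period should govern the latter. For this reason the zero pole of the free energy was not expected to give the tree-level terms. Our results fit this picture, with the transition at the Hagedorn point, but they show that the zero pole can be reached through it. By (\ref{delta}), the completed sum depends only on the locus where the D6 brane is massless.

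Let us state the limitations. The completion (\ref{completion}) is a prescription, singled out by monodromy invariance, and we have not derived it from a microscopic description of M-theory. The proof that it gives the tree-level terms uses mirror symmetry, although the prescription itself uses only the spectrum. Our explicit brane has no continuous moduli, and it would be valuable to verify (i) and (iii) for the branes with open moduli of \cite{LMW,JS}.

We also worked only at leading order in the topological string coupling, and so have not extended the non-perturbative formula of \cite{HPopen}. At higher genus the amplitudes diverge at the conifold, and the sheets need not converge. It would be interesting to see whether including the massless D6 brane explicitly restores a limit.

\end{document}
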